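\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Conv}[Thm]{Convention}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\US}{\mathcal{U}_{\mathcal{S}}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\too}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rel}[1]{\mathrel{\triangleright_{#1}}}
\newcommand{\Lind}{\mathop{L\mathrm{ind}}\nolimits}
\newcommand{\stars}{\medbreak\centerline{*\ *\ *}\medbreak}
\DeclareMathOperator{\mor}{mor}
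\DeclareMathOperator{\arr}{arr}
\DeclareMathOperator{\RLP}{RLP}
\DeclareMathOperator{\LLP}{LLP}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The relative model structure from one factorization]{The relative model structure on diagrams from one factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Balmer and Matthey founded codescent theory on the following theorem: diagrams in a cofibrantly generated model category again form a cofibrantly generated model category, when weak equivalences and fibrations are tested on a chosen set of objects. We prove it from the definitions, with no recognition or transfer theorem, no acyclicity condition, and only one transfinite construction. The point is that, for diagrams in any model category, one of the two factorization axioms implies all the other axioms. An example shows that this one axiom is not automatic.
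\end{abstract}

\maketitle

\section{Introduction}

Quillen's model categories \cite{quil} are the usual setting for the homotopy theory of diagrams. Think of a diagram $X\colon\cC\too\cS$ as a family of objects $X(c)$ in a model category $\cS$, and suppose that we understand it only on some set $\cD$ of objects of the small category $\cC$. Balmer and Matthey \cite{bama} ask when $X$ can be rebuilt, up to homotopy, from this part, and call that property \emph{codescent}. Their theory rests on the following result \cite[Thm.~3.5]{bama}, which is Theorem~\ref{main-thm} below.

\medskip

\emph{If $\cS$ is cofibrantly generated, then $\cS^{\cC}$ is a cofibrantly generated model category whose weak equivalences and fibrations are the morphisms that are such at every object of $\cD$.}

\medskip

Our aim is to give a simpler proof. The proofs known to us all go through Kan's recognition theorem \cite[Thm.~11.3.1]{hirsch}, or through the transfer theorem \cite[Thm.~11.3.2]{hirsch} derived from it (see Remark~\ref{earlier-rem}). Write $I_{\cD}$ and $J_{\cD}$ for the sets of morphisms of diagrams freely generated, at objects of $\cD$, by the generating sets $I$ and $J$ of $\cS$. With the quoted theorems unfolded, the shortest of these proofs has five steps:
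\begin{itemize}
\item[(1)] check that the domains of $I_{\cD}$ and $J_{\cD}$ are small;
\item[(2)] run the small object argument for $I_{\cD}$;
\item[(3)] run it again for $J_{\cD}$;
\item[(4)] show that relative $J_{\cD}$-cells are trivial cofibrations (``acyclicity'');
\item[(5)] show that every trivial cofibration is a retract of such a cell.
\end{itemize}

We keep the classical steps (1) and (2), and do without (3), (4) and (5). Indeed, a morphism of diagrams already factors as a weak equivalence followed by a fibration: apply the functorial factorization of $\cS$ at each object. The first factor need not be a cofibration of diagrams, but this is harmless. Factoring it by (2) gives the second factorization axiom, and a single pullback gives the missing lifting axiom. This argument is finite, mentions neither cells nor generators, and is valid for every model category $\cS$.

The two steps that we keep cannot be removed in the same way. Step (1) is part of the assertion that $I_{\cD}$ and $J_{\cD}$ are generating sets, and the factorization produced by step (2) does not follow from the model category axioms for $\cS$.

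\medskip

The paper is organized as follows.

Section~\ref{s-one} reduces the model structure to one factorization, and Section~\ref{s-main} constructs that factorization. These two sections contain the whole proof, small object argument included.

Section~\ref{s-example} exhibits a model category for which that factorization does not exist, with $\cC=\cD$ the infinite cyclic group.

Section~\ref{s-codescent} recovers the characterization of codescent by homotopy categories that is announced in the introduction of \cite{bama}.

Appendix~\ref{s-app} fixes the terminology.

\tableofcontents

\section{Reducing the axioms to one factorization}
\label{s-one}

In this section, $\cS$ is an arbitrary model category.

\begin{Conv}
As in \cite{bama} and \cite{hov}, functoriality of the factorizations is part of the definition of a model category (see \ref{model-def}). Throughout, $\cC$ is a small category and $\cD$ is a set of objects of $\cC$.
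\end{Conv}

\begin{Def}
\label{classes-def}
A morphism $f$ of $\cS^{\cC}$ is a \emph{$\cD$-weak equivalence}, a \emph{$\cD$-fibration} or a \emph{trivial $\cD$-fibration} if $f(d)$ is, respectively, a weak equivalence, a fibration or a trivial fibration for all $d\in\cD$. It is a \emph{$\cD$-cofibration} if it has the left lifting property with respect to all trivial $\cD$-fibrations.
\end{Def}

\begin{Thm}[One factorization suffices]
\label{one-thm}
Suppose that the morphisms of $\cS^{\cC}$ factor functorially as a $\cD$-cofibration followed by a trivial $\cD$-fibration. Then the classes of Definition~\ref{classes-def} make $\cS^{\cC}$ a model category.
\end{Thm}

The proof uses the next observation twice.

\begin{Lem}[Objectwise factorization]
\label{obj-lem}
Every morphism $f$ of $\cS^{\cC}$ factors functorially as $f=qw$, with $w$ a $\cD$-weak equivalence and $q$ a $\cD$-fibration.
\end{Lem}

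\begin{proof}
View $f$ as a functor from $\cC$ to the category of arrows of $\cS$, and compose it with the functorial factorization (MC5)(b) of $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one-thm}]
Limits and colimits in $\cS^{\cC}$ are objectwise. Axioms (MC1), (MC2) and (MC3) are inherited from $\cS$, except for the closure of $\cD$-cofibrations under retracts, which holds for any class defined by a lifting property. Likewise, $\cD$-fibrations are closed under composition and pullback. Axiom (MC4)(a) is the definition of $\cD$-cofibrations, and (MC5)(a) is the hypothesis.

\smallskip

\emph{Axiom} (MC5)(b). Write $f=qw$ by Lemma~\ref{obj-lem}, and then $w=ti$ with $i$ a $\cD$-cofibration and $t$ a trivial $\cD$-fibration. The factorization $f=(qt)\,i$ is functorial, $qt$ is a $\cD$-fibration, and $i$ is a $\cD$-weak equivalence by $2$-out-of-$3$.

\smallskip

\emph{Axiom} (MC4)(b). Consider the commutative square on the left below, where $p$ is a $\cD$-fibration and $i$ is both a $\cD$-cofibration and a $\cD$-weak equivalence.
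$$
\xymatrix{
A\ar[r]^{u}\ar[d]_{i} & X\ar[d]^{p}\\
B\ar[r]_{v} & Y
}
\qquad\qquad
\xymatrix{
A\ar[r]^{w}\ar[d]_{i} & Z\ar[r]^-{q}\ar[d]^{r} & B\times_{Y}X\ar[r]^-{\pr_2}\ar[d]^{\pr_1} & X\ar[d]^{p}\\
B\ar@{=}[r]\ar@{-->}[ru]^{s} & B\ar@{=}[r] & B\ar[r]_{v} & Y
}
$$
Factor $(i,u)\colon A\too B\times_{Y}X$ as $qw$ by Lemma~\ref{obj-lem}. Then $r:=\pr_1 q$ is a $\cD$-fibration, and it is trivial by $2$-out-of-$3$, because $rw=i$. As $i$ is a $\cD$-cofibration, there is a morphism $s$ with $si=w$ and $rs=\id_B$. The composite $h:=\pr_2\,q\,s$ satisfies $hi=u$ and $ph=vrs=v$.
\end{proof}

\begin{Rem}
Both devices have a history. Improving a factorization by factoring its first half is how Quillen treats topological spaces \cite[\S\,II.3]{quil}; see also Bousfield--Friedlander \cite[App.~A]{bofr}. The pullback argument is dual to the pushout argument known as Joyal's trick in the theory of simplicial presheaves \cite{jard}. Our contribution is to observe that Lemma~\ref{obj-lem} supplies the input for both, so that nothing about trivial cofibrations has to be transferred from $\cS$ to $\cS^{\cC}$.
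\end{Rem}

\section{The relative model structure on $\cS^{\cC}$}
\label{s-main}

We now bring in generating sets (see \ref{cofgen-def}) and construct the one factorization required by Theorem~\ref{one-thm}.

\begin{Not}
For $d\in\cD$ and $s\in\cS$, let $\iota_d(s)$ be the diagram $c\longmapsto\coprod_{\mor_{\cC}(d,c)}s$. By the Yoneda lemma, there is a natural bijection
\begin{equation}
\label{adj-eq}
\mor_{\cS^{\cC}}(\iota_d(s),X)\cong\mor_{\cS}(s,X(d)).\tag{$*$}
\end{equation}
For a set $K$ of morphisms of $\cS$, put $K_{\cD}:=\{\iota_d(k)\mid d\in\cD,\ k\in K\}$.
\end{Not}

\begin{Thm}[Balmer--Matthey]
\label{main-thm}
Let $\cS$ be a cofibrantly generated model category, with generating sets $I$ and $J$. Let $\cC$ be a small category and $\cD$ a set of objects of $\cC$. Then the $\cD$-weak equivalences, $\cD$-fibrations and $\cD$-cofibrations make $\cS^{\cC}$ a cofibrantly generated model category, with generating sets $I_{\cD}$ and $J_{\cD}$.
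\end{Thm}

\begin{Lem}
\label{free-lem}
Let $K$ be a set of morphisms of $\cS$.
\begin{itemize}
\item[(i)] A morphism $p$ lies in $\RLP(K_{\cD})$ if and only if $p(d)\in\RLP(K)$ for all $d\in\cD$.
\item[(ii)] If the domains of $K$ are small relative to $K$-cell, then the domains of $K_{\cD}$ are small relative to $K_{\cD}$-cell.
\end{itemize}
\end{Lem}

\begin{proof}
Part (i) is immediate from \eqref{adj-eq}. For (ii), evaluation at $d$ preserves colimits and sends each element of $K_{\cD}$ to a coproduct of elements of $K$. So it sends a relative $K_{\cD}$-cell to a transfinite composition of pushouts of such coproducts. This is a relative $K$-cell: well-order the summands and attach them one at a time. Thus a $\lambda$-sequence $(X_\beta)$ of relative $K_{\cD}$-cells gives a $\lambda$-sequence $(X_\beta(d))$ of relative $K$-cells. By \eqref{adj-eq}, the comparison map of Definition~\ref{small-def} for $\iota_d(s)$ and $(X_\beta)$ is the one for $s$ and $(X_\beta(d))$. Hence $\iota_d(s)$ is $\kappa$-small whenever $s$ is.
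\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
By Lemma~\ref{free-lem}, $\RLP(I_{\cD})$ is the class of trivial $\cD$-fibrations, $\RLP(J_{\cD})$ is the class of $\cD$-fibrations, and both smallness conditions of Definition~\ref{cofgen-def} hold. It remains to verify the hypothesis of Theorem~\ref{one-thm}. This is Quillen's small object argument for $I_{\cD}$, which we spell out.

Fix an infinite cardinal $\kappa$ such that all domains of $I_{\cD}$ are $\kappa$-small relative to $I_{\cD}$-cell. The successor cardinal $\lambda$ of $\kappa$ is $\kappa$-filtered. Given $f\colon X\too Y$, we define morphisms $p_\beta\colon Z_\beta\too Y$ for $\beta\leq\lambda$, starting with $p_0:=f$ and taking colimits at limit ordinals. To pass from $\beta$ to $\beta+1$, take all commutative squares as on the left, with $k\in I_{\cD}$, and form the pushout on the right, where the coproducts run over these squares.
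$$
\xymatrix{
A\ar[r]^{u}\ar[d]_{k} & Z_\beta\ar[d]^{p_\beta}\\
B\ar[r]_{v} & Y
}
\qquad\qquad
\xymatrix{
{\coprod A}\ar[r]^{(u)}\ar[d]_{\coprod k} & Z_\beta\ar[d]\\
{\coprod B}\ar[r] & Z_{\beta+1}
}
$$
The morphisms $p_\beta$ and $v$ define $p_{\beta+1}$. The factorization $X\too Z_\lambda\too Y$ is functorial, since at each stage a morphism of arrows carries squares to squares.

The morphism $X\too Z_\lambda$ is a $\cD$-cofibration: every $k\in I_{\cD}$ lifts against trivial $\cD$-fibrations, so a lift can be built stage by stage. Finally, let $(u,v)$ be a commutative square from some $k\in I_{\cD}$ to $p_\lambda$. Each $Z_\beta\too Z_{\beta+1}$ is a relative $I_{\cD}$-cell, so $u$ factors through some $u'\colon A\too Z_\beta$ with $\beta<\lambda$. Then $(u',v)$ is one of the squares used at stage $\beta$, and the corresponding morphism $B\too Z_{\beta+1}\too Z_\lambda$ is a lift. Hence $p_\lambda\in\RLP(I_{\cD})$ is a trivial $\cD$-fibration.
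\end{proof}

\stars

\begin{Rem}
The set $J$ played no part in the verification of the model category axioms. The model structure therefore exists as soon as the trivial fibrations of $\cS$ are $\RLP(I)$ for a set $I$ whose domains are small relative to $I$-cell. More generally, the hypothesis of Theorem~\ref{one-thm} is clearly necessary, and it involves only the trivial fibrations of $\cS$. So if two model structures on $\cS$ have the same cofibrations, the relative structure exists for both or for neither.
\end{Rem}

\begin{Rem}
\label{earlier-rem}
The case $\cD=\cC$ of Theorem~\ref{main-thm} is proved by transfer in Hirschhorn \cite[Thm.~11.6.1]{hirsch}, and Balmer and Matthey attribute the case of weak Hausdorff $k$-spaces to \cite[Variant~10]{mmss}. They obtain the general case from a theorem on pulling back model structures \cite[Thm.~2.1]{bama}, proved by checking the six conditions of Kan's recognition theorem. That auxiliary theorem is neither used nor reproved here.

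The quickest earlier route that we know is to apply the criterion of Drummond-Cole and Hackney \cite[Thm.~2.3]{drha} to the evaluation functor $\cS^{\cC}\too\prod_{\cD}\cS$. Their criterion is deduced from the transfer theorem and from a further smallness theorem \cite[Thm.~10.5.27]{hirsch}. The method of Hess, K\k{e}dziorek, Riehl and Shipley \cite[\S\,2.1]{hkrs} also lifts two factorization systems and then checks acyclicity. Lemma~\ref{free-lem} is the standard step shared with \cite{bama}, \cite{drha} and \cite{hirsch}.
\end{Rem}

\section{An example without generators}
\label{s-example}

We show that the hypothesis of Theorem~\ref{one-thm} can fail. Nothing else in the paper depends on this section.

\begin{Ex}
\label{S-ex}
An object $X$ of $\cS$ consists of two sets $V_X$ and $E_X$ and, for each $e\in E_X$, a relation $A\rel{e}v$ between subsets $A\subset V_X$ and elements $v\in V_X$. A morphism $h\colon X\too Y$ is a pair of maps $V_X\too V_Y$ and $E_X\too E_Y$ such that $A\rel{e}v$ implies $h(A)\rel{h(e)}h(v)$. Limits and colimits are formed on the underlying pairs of sets. A limit carries the largest relations for which the projections are morphisms, and a colimit the smallest ones for which the coprojections are.

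Call $Y$ \emph{good} if there are a complete lattice structure on $V_Y$ and an $e\in E_Y$ such that $A\rel{e}\sup A$ for all $A\subset V_Y$. Put
$$
\cL:=\LLP\big(\{Y\too *\mid Y\text{ good}\}\big)\qquad\text{and}\qquad\cR:=\RLP(\cL).
$$
Define a functor $T\colon\cS\too\cS$ as follows. The set $V_{TX}$ is the power set of $V_X$, and $E_{TX}:=E_X\amalg\{\infty\}$. Let $\eta(v):=\{v\}$ and $\eta(e):=e$. The relations of $TX$ are the images under $\eta$ of those of $X$, together with $\mathcal{A}\rel{\infty}\bigcup\mathcal{A}$ for all $\mathcal{A}\subset V_{TX}$. Then $TX$ is good and $\eta\colon X\too TX$ is natural. Any morphism $h$ from $X$ to a good object extends along $\eta$, by sending $A\in V_{TX}$ to $\sup h(A)$ and $\infty$ to the given $e$. Consequently, in the functorial factorization
$$
X\xrightarrow{\ (f,\eta)\ }Y\times TX\xrightarrow{\ \pr_1\ }Y
$$
of an arbitrary morphism $f$, the first factor lies in $\cL$. The second is a pullback of $TX\too *$, so it lies in $\cR$. Thus $\cS$ is a model category with cofibrations $\cL$ and fibrations $\cR$, in which every morphism is a weak equivalence.
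\end{Ex}

\begin{Prop}
Let $\cS$ be as in Example~\ref{S-ex}, let $\cC$ be the group $\bbZ$ viewed as a category with one object, and let $\cD=\cC$. Then the morphism $\varnothing\too *$ of $\cS^{\cC}$ is not the composite of a $\cD$-cofibration and a subsequent trivial $\cD$-fibration.
\end{Prop}

\begin{proof}
Suppose that $\varnothing\too X\too *$ is such a factorization. In $\cS$, we have $\eta\in\cL$ and $(X\too *)\in\cR$, so $\eta\colon X\too TX$ has a retraction $r$, not necessarily equivariant. Put $e:=r(\infty)$. For $A\subset V_X$, applying $r$ to the relation $\{\{a\}\mid a\in A\}\rel{\infty}A$ shows that $A\rel{e}v$ for some $v\in V_X$.

Choose an infinite cardinal $\mu>|V_X|$, and let $V_Y$ be the complete lattice of ordinals $\leq\mu$. Let $\sigma$ be a permutation of $V_Y$ whose orbits are $\{\mu\}$ and the sets $\{\gamma+m\mid m<\omega\}$, where $\gamma<\mu$ is zero or a limit ordinal. Put $E_Y:=\bbZ$ and
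$$
A\rel{n}v\quad\Longleftrightarrow\quad\sigma^{-n}(v)=\sup\sigma^{-n}(A).
$$
Together with $n\longmapsto n+1$, the permutation $\sigma$ is an automorphism of $Y$, and so $Y\in\cS^{\cC}$. The relation $\rel{0}$ shows that $Y$ is good. Hence $Y\too *$ is a trivial $\cD$-fibration, and there is an equivariant morphism $h\colon X\too Y$.

The set $H:=h(V_X)$ is a union of orbits. It is also closed under suprema. Indeed, let $B\subset H$ and $n:=h(e)$. Write $\sigma^n(B)=h(A)$ and choose $v$ with $A\rel{e}v$. Then $\sigma^n(B)\rel{n}h(v)$, that is, $\sup B=\sigma^{-n}(h(v))\in H$.

Since $|H|<\mu$, there is a least $\gamma\in V_Y$ outside $H$. It is the least element of its orbit, so it is zero or a limit ordinal. It is therefore the supremum of its predecessors, which all lie in $H$. This is a contradiction.
\end{proof}

\begin{Rem}
Factoring through $Y\times TX$ is the usual way to obtain a weak factorization system from a supply of injective objects; compare \cite{ahrt}. The contradiction is a form of the Burali-Forti argument, that suprema and successors generate all ordinals.
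\end{Rem}

\section{Codescent and the homotopy category}
\label{s-codescent}

Let $\cS$ be cofibrantly generated again. Following \cite{bama}, write $\US(\cC,\cD)$ for the model category of Theorem~\ref{main-thm}, and $\US(\cC)$ when $\cD=\cC$. A diagram $X$ satisfies \emph{$\cD$-codescent} if its cofibrant replacement $\xi\colon QX\too X$ in $\US(\cC,\cD)$ is a $\cC$-weak equivalence. We recover \cite[Thms.~13.5 and 13.9]{bama} by showing that $\xi$ itself represents a derived counit.

Regard $\cD$ as a full subcategory of $\cC$. The restriction $\res\colon\cS^{\cC}\too\cS^{\cD}$ has a left adjoint $\ind$, the left Kan extension. Since $\cD$ is full, the unit of this adjunction is invertible, so $\ind$ is fully faithful \cite[\S\,X.3]{mcla}.

\begin{Lem}[Cofibrant diagrams are induced]
\label{ind-lem}
If $Z$ is cofibrant in $\US(\cC,\cD)$, then the counit $\epsilon\colon\ind\res Z\too Z$ is an isomorphism and $\res Z$ is cofibrant in $\US(\cD)$.
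\end{Lem}

\begin{proof}
By the triangle identity, $\res\epsilon$ is invertible. So $\epsilon$ is a trivial $\cD$-fibration, and it has a section $s$. Then $\res(s\epsilon)=\id$. A morphism out of an induced diagram is determined by its restriction, whence $s\epsilon=\id$.

Now let $p\colon Y\too Y'$ be a trivial fibration in $\US(\cD)$ and let $g\colon\res Z\too Y'$. As $\ind p$ is a trivial $\cD$-fibration and $\ind\res Z\cong Z$ is cofibrant, $\ind g$ lifts through $\ind p$. Since $\ind$ is fully faithful, $g$ lifts through $p$.
\end{proof}

\begin{Thm}[Balmer--Matthey]
The functor $\Res\colon\Ho\US(\cC)\too\Ho\US(\cD)$ induced by restriction has a fully faithful left adjoint $\Lind$. For $X\in\cS^{\cC}$, the following are equivalent:
\begin{itemize}
\item[(i)] $X$ satisfies $\cD$-codescent;
\item[(ii)] $X$ lies in the essential image of $\Lind$;
\item[(iii)] the counit $\Lind\Res X\too X$ is an isomorphism in $\Ho\US(\cC)$.
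\end{itemize}
Moreover, restriction induces an equivalence $\Ho\US(\cC,\cD)\simeq\Ho\US(\cD)$.
\end{Thm}

\begin{proof}
Restriction preserves fibrations and weak equivalences. By \ref{Ho-prop}\,(ii), the left adjoint $\Lind$ exists, and the derived unit at a cofibrant $Y$ is the class of the isomorphism $Y\too\res\ind Y$. So $\Lind$ is fully faithful, and (ii)$\Leftrightarrow$(iii) holds as for any fully faithful left adjoint.

By Lemma~\ref{ind-lem}, $\res\xi\colon\res QX\too\res X$ is a weak equivalence with cofibrant source, and its adjoint is $\xi\epsilon$ with $\epsilon$ invertible. By \ref{Ho-prop}\,(ii), the derived counit at $X$ is therefore the class of $\xi$, up to an isomorphism of its source. Now \ref{Ho-prop}\,(i) gives (i)$\Leftrightarrow$(iii).

The same description of the unit and the counit holds with $\US(\cC,\cD)$ in place of $\US(\cC)$. There $\xi$ is always a weak equivalence, which proves the last assertion.
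\end{proof}

\appendix

\section{Terminology on model categories}
\label{s-app}

We use the definitions of \cite[App.~A]{bama} and \cite{hov}. For a class $K$ of morphisms, $\LLP(K)$ and $\RLP(K)$ denote the classes of morphisms with the left, respectively right, lifting property with respect to $K$. A \emph{functorial factorization} is a functor from the category of arrows to the category of composable pairs of arrows which is a section of composition.

\begin{Def}
\label{model-def}
A \emph{model category} is a category with three classes of morphisms: weak equivalences, fibrations and cofibrations. A (co)fibration is \emph{trivial} if it is also a weak equivalence. The axioms are the following.
\begin{itemize}
\item[(MC1)] All small limits and colimits exist.
\item[(MC2)] Weak equivalences have the $2$-out-of-$3$ property.
\item[(MC3)] The three classes are closed under retracts.
\item[(MC4)] (a) Cofibrations lift against trivial fibrations. (b) Trivial cofibrations lift against fibrations.
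\item[(MC5)] Morphisms factor functorially (a) as a cofibration followed by a trivial fibration, and (b) as a trivial cofibration followed by a fibration.
\end{itemize}
Fibrations are characterized by a right lifting property, so they are closed under composition and pullback. For a cofibrantly generated model category this is part of Definition~\ref{cofgen-def}; in general it is \cite[Lem.~1.1.10]{hov}.
\end{Def}

\begin{Def}
\label{small-def}
For an ordinal $\lambda$, a \emph{$\lambda$-sequence} is a diagram $(X_\beta)_{\beta<\lambda}$ with $X_\gamma=\colim_{\beta<\gamma}X_\beta$ for all limit ordinals $\gamma<\lambda$. Its \emph{transfinite composition} is $X_0\too\colim_{\beta<\lambda}X_\beta$. A \emph{relative $K$-cell} is a transfinite composition of pushouts of elements of $K$, and $K$-cell is the class of these morphisms.

A limit ordinal $\lambda$ is \emph{$\kappa$-filtered} if its subsets of cardinality $\leq\kappa$ are bounded in $\lambda$. An object $A$ is \emph{$\kappa$-small relative to} a class of morphisms if the comparison map
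$$
\colim_{\beta<\lambda}\,\mor(A,X_\beta)\too\mor\big(A,\colim_{\beta<\lambda}X_\beta\big)
$$
is bijective for every $\kappa$-filtered $\lambda$ and every $\lambda$-sequence whose steps $X_\beta\too X_{\beta+1}$ lie in that class. It is \emph{small} relative to that class if this holds for some cardinal $\kappa$, and hence for all larger ones.
\end{Def}

\begin{Def}
\label{cofgen-def}
A model category is \emph{cofibrantly generated}, with \emph{generating sets} $I$ and $J$, if its trivial fibrations are $\RLP(I)$, its fibrations are $\RLP(J)$, and, for $K=I$ and $K=J$, the domains of $K$ are small relative to $K$-cell.
\end{Def}

The homotopy category $\Ho\mathcal{M}$ of a model category $\mathcal{M}$ is its localization at the weak equivalences. The following results of Quillen are needed only in Section~\ref{s-codescent}; see \cite[Thm.~1.2.10, and Lem.~1.3.10 with its proof]{hov}.

\begin{Prop}
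\label{Ho-prop}
Let $\mathcal{M}$ and $\mathcal{N}$ be model categories.
\begin{itemize}
\item[(i)] A morphism of $\mathcal{M}$ is a weak equivalence if and only if it becomes invertible in $\Ho\mathcal{M}$.
\item[(ii)] Let $U\colon\mathcal{N}\too\mathcal{M}$ preserve fibrations and weak equivalences and have a left adjoint $F$. Then the induced functor $\Ho\mathcal{N}\too\Ho\mathcal{M}$ has a left adjoint $LF$. For $Y$ cofibrant, $LF(Y)\cong F(Y)$, and under this isomorphism the derived adjunction takes the class of a morphism $Y\too U(X)$ to the class of its adjoint $F(Y)\too X$.
\end{itemize}
\end{Prop}

\end{document}
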